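\documentclass[11pt]{article}

\usepackage{algorithmic}
\usepackage{algorithm}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\x}{\mathbf{x}}
\newcommand{\xh}{\widehat{\mathbf{x}}}
\newcommand{\nrm}[1]{\left\| #1 \right\|_1}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}

\title{Sparse Recovery For All in Time Nearly Linear in the Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the ``forall'' $\ell_1$ sparse recovery problem, one designs a single
$m$-by-$N$ matrix $\Phi$ and a decoder that turns $\Phi\x$, for every signal
$\x$, into a vector $\xh$ with
\[\nrm{\xh-\x}\le(1+\epsilon)\nrm{\x-\x_k},\]
where $\x_k$ keeps the $k$ largest entries of $\x$. For constant $\epsilon$,
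the optimal number of measurements is $\Theta(k\log(N/k))$. Porat and Strauss
attained it in sublinear time, and later work reduced the time to
$k^{1+\beta}\log^{O(1)}N$, for any fixed $\beta>0$, under restrictions on $k$
and $\epsilon$. The known decoders with runtime $k\log^{O(1)}N$ need a factor
$\log N$ more measurements.

We reduce that factor to $\log\log k$. More generally, for every $k$,
$\epsilon$ and $\ell\ge2$, we give a system with
$O(\epsilon^{-2}k\log(N/k)\log\ell)$ measurements and runtime
$\epsilon^{-2}k\min\{k/\epsilon,N/k\}^{1/\ell}\log^{O(1)}N$. When
$\epsilon\le(\log\log N)^{-3}$ we remove the factor altogether:
$O(\epsilon^{-2}k\log(N/k))$ measurements suffice for runtime
$k(\epsilon^{-1}\log N)^{O(1)}$. The decoders are deterministic and need no
table of size $N$. Each index is hashed along a walk on an expander, and the
measurements let the decoder repeatedly double the part of the walk that it
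knows.
\end{abstract}

\section{Introduction}

\subsection{Description of Problem}

A sparse recovery system stores a signal $\x\in\mathbb{R}^N$ as a short vector
$\Phi\x$ of linear measurements, and later reconstructs its large entries, the
{\em heavy hitters}. Given a sparsity $1\le k\le N/2$ and an accuracy
$0<\epsilon\le1$, we ask for an output $\xh$ such that
\begin{equation}\label{eq:goal}
\nrm{\xh-\x}\le(1+\epsilon)\nrm{\x-\x_k}.
\end{equation}
We work in the forall model. The matrix may be drawn at random, but the matrix
that is drawn must satisfy~\eqref{eq:goal} for all signals simultaneously. The
two costs of interest are the number of rows and the decoding time. For constant
$\epsilon$, one cannot do better than $\Omega(k\log(N/k))$
rows~\cite{DIPW10}, and the natural target for the time is $k\log^{O(1)}N$.

\subsection{Advantages over Previous Work}

Table~\ref{table:previous} lists the relevant results.

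\paragraph{Few measurements have cost a power of $k$ in time.}
Indyk and Ru\v{z}i\'c~\cite{IR08} use $O(\epsilon^{-2}k\log(N/k))$
measurements and time at least $N$. Porat and Strauss~\cite{PS12} gave the first
measurement-optimal system with sublinear runtime. It has
$O(\ell^8\epsilon^{-3}k\log(N/k))$ rows, runs in time
$O(\ell^5\epsilon^{-3}k(N/k)^{1/\ell})$, and consults a table of size
$O(\ell Nk^{0.2}/\epsilon)$. Gilbert, Li, Porat and Strauss~\cite{GLPS17}
obtained $O(\epsilon^{-2}k\log N)$ rows and time
$k^{1+\beta}(\epsilon^{-1}\log N)^{O(1)}$ when
$\epsilon\le(\log k/\log N)^\gamma$ and $k\le N^{1-\Omega(1)}$, for fixed
$\beta,\gamma>0$. Li and Nakos~\cite{LN18} lifted the restriction on
$\epsilon$, with runtime cubic in $k$.

Theorem~\ref{thm:main}, for fixed $\ell$, gives
$O(\epsilon^{-2}k\log(N/k))$ rows and exponent $1+1/\ell$ on $k$, with no
restriction on $k$ or $\epsilon$. Relative to~\cite{PS12}, the overhead
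$\ell^8\epsilon^{-3}$ becomes $\epsilon^{-2}\log\ell$ and the table disappears.
Our runtime does contain powers of $\log N$, which theirs does not.

\paragraph{Near-linear time has cost a factor $\log N$ in measurements.}
Attaching $\log N$ bit tests to every row of an optimal expander matrix gives a
constant-factor approximation in time $k\log^{O(1)}N$, for signals of bounded
precision~\cite{BGIKS08,CI17}. We know of no earlier system with that runtime
and fewer rows. Letting $\beta$ tend to zero in~\cite{GLPS17} does not give one
for $k=N^{\Theta(1)}$. There, a block that conveys about $\beta\log k$ bits of an
index must also carry pointers of $\log k$ bits, so the overhead grows at least
like $1/\beta$. Our overhead is $\log(1/\beta)$. This is the main contribution,
since it lets us take $\beta=1/\log k$ at the price of $\log\log k$.

\paragraph{What remains.}
For constant $\epsilon$ and general $k$, we do not obtain $O(k\log(N/k))$ rows
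and time $k\log^{O(1)}N$ together; the factor $\log\log k$ is left. For
$\epsilon\le(\log\log N)^{-3}$, Theorem~\ref{thm:small} matches the number of
measurements of~\cite{IR08} with a runtime linear in $k$.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
Paper & No. measurements & Decode time & Conditions\\
\hline
\cite{IR08} & $\epsilon^{-2}k\log(N/k)$ & at least $N$ & \\
\hline
\cite{BGIKS08,CI17} & $k\log(N/k)\log N$ & $k\log^cN$ & constant-factor error\\
\hline
\cite{PS12} & $\ell^8\epsilon^{-3}k\log(N/k)$ &
 $\ell^5\epsilon^{-3}k(N/k)^{1/\ell}$ & table larger than $N$\\
\hline
\cite{GLPS17} & $\epsilon^{-2}k\log N$ & $k^{1+\beta}(\epsilon^{-1}\log N)^c$ &
 $\epsilon\le(\log k/\log N)^\gamma$\\
\hline
\cite{LN18} & $\epsilon^{-2}k\log N$ & $k^3(\epsilon^{-1}\log N)^c$ & \\
\hline\hline
Theorem~\ref{thm:main} & $\epsilon^{-2}k\log(N/k)\log\ell$ &
 $\epsilon^{-2}k\min\{k/\epsilon,N/k\}^{1/\ell}\log^cN$ & any $\ell\ge2$\\
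\hline
Theorem~\ref{thm:main} & $\epsilon^{-2}k\log(N/k)\log\log(4k/\epsilon)$ &
 $\epsilon^{-2}k\log^cN$ & \\
\hline
Theorem~\ref{thm:small} & $\epsilon^{-2}k\log(N/k)$ &
 $k(\epsilon^{-1}\log N)^c$ & $\epsilon\le(\log\log N)^{-3}$\\
\hline\hline
Lower bound~\cite{NNW14} &
 $\epsilon^{-2}k+\epsilon^{-1}k\log(\epsilon N/k)$ & & $N$ large\\
\hline
\end{tabular}
\caption{\footnotesize Forall systems with an $\ell_1$ guarantee. Constant
factors are suppressed, and $c,\beta,\gamma$ are constants.}
\label{table:previous}
\end{table}

\subsection{Overview of Results and Techniques}

As in~\cite{GLPS10,PS12}, it is enough to build a Weak system, which halves the
number of unknown heavy hitters and adds little noise. The hard part is to find a
short list of candidates. Take $\epsilon$ constant and $k=\sqrt N$. We can afford
$w=O(\log N)$ hash tables of $O(k)$ buckets. With $O(1)$ rows per bucket, a heavy
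hitter can display $O(1)$ bits in each table. The decoder must work out which
buckets in different tables belong to the same heavy hitter. For independent hash
functions, saying so takes $\log k$ bits per table.

We therefore let the $w$ buckets of an index form a random walk on a
constant-degree expander. As in~\cite{AKS87}, such a walk has good enough tail
bounds, here for a union bound over all supports. Yet each bucket is determined by
the previous one and $O(1)$ bits. The obstacle is that the signal can corrupt a
constant fraction of the tables, in bursts of any length, and a decoder that loses
the walk cannot pick it up again.

To cross bursts, every dyadic interval of tables carries a codeword for the steps
of the walk in its {\em parent} interval. A decoder that knows the walk on an
interval with few corruptions can read that codeword, and so learns the walk on an
interval twice as long. Every interval has a half that is no more corrupted than
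itself. Hence there is a nested chain of intervals on which all of these decodings
succeed, and the tolerated error rate does not decay with the number of levels.
Each level adds $O(1)$ rows per bucket. If we keep only the top $O(\log\ell)$
levels, the decoder starts by guessing $O(w/\ell)$ steps.

When $\log k$ is much less than $\log N$, we use many walks of length $O(\log k)$
and join them with pointers. The pointers come from~\cite{GLPS17}. Decoding them by
clustering is due to Larsen, Nelson, Nguyen and Thorup~\cite{LNNT16}, and was
brought to our problem in~\cite{LN18}. We cluster only inside small
neighborhoods, which avoids the cubic runtime. Two other antecedents are the tree
codes of Evans, Klugerman and Schulman~\cite{EKS}, which use one block code per
dyadic scale, and the group testing schemes of Cheraghchi and Nakos~\cite{CN20},
which spend $O(k)$ rows on each further bit of an index.

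\begin{thm}\label{thm:main}
For all $N$, $1\le k\le N/2$, $0<\epsilon\le1$ and $\ell\ge2$, there is a random
$0/1$ matrix $\Phi$ with
\[O\left(\epsilon^{-2}k\log(N/k)\log\ell\right)\]
rows, and a deterministic decoder with runtime
\[\epsilon^{-2}k\cdot\min\{k/\epsilon,\,N/k\}^{1/\ell}\cdot\log^{O(1)}N,\]
such that, with probability at least $9/10$ over $\Phi$, the decoder returns an
$O(k)$-sparse $\xh$ satisfying~\eqref{eq:goal} for every $\x$. The matrix is
described by $\epsilon^{-1}k\log^{O(1)}N$ random bits. All hidden constants are
absolute.
\end{thm}

In particular, $\ell=\log(4k/\epsilon)$ gives runtime
$\epsilon^{-2}k\log^{O(1)}N$.

For small $\epsilon$, a factor $1/\epsilon$ in the number of tables is needed only
to dilute the noise, and the walk need not move while that is done. The spare tables
can then carry all the levels at once, provided that we decode from lists. For this
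we use Parvaresh--Vardy codes, which appear in a different role in~\cite{GLPS17}.

\begin{thm}\label{thm:small}
If $\epsilon\le(\log\log N)^{-3}$, the guarantee of Theorem~\ref{thm:main} can be
met with $O(\epsilon^{-2}k\log(N/k))$ rows, and with runtime and description size
$k(\epsilon^{-1}\log N)^{O(1)}$.
\end{thm}

We have made no attempt to optimize constants or the powers of $\log N$.

\subsection{Organization of this paper}

Section~\ref{sec:defs} fixes notation and states the tools we use.
Section~\ref{sec:weak} analyzes hashing by walks and reduces a Weak system to
finding candidates. Section~\ref{sec:fast} finds candidates for any $\epsilon$,
and Section~\ref{sec:small} does so more cheaply for small $\epsilon$.
Section~\ref{sec:toplevel} proves the two theorems. Section~\ref{sec:open} lists
open problems.

\section{Preliminaries and Definitions}
\label{sec:defs}

\paragraph{Notation.}
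Logarithms are binary, $[n]=\{0,\ldots,n-1\}$, and $\Ot$ hides an absolute power
of $\log N$. The entries of $\x$ are $x_i$, and $\x_{\bar S}$ is $\x$ with the
entries in $S$ set to zero. Additions and comparisons of reals, and operations on
$O(\log N)$-bit words, take unit time. By padding and rounding up, we take $N$ and
$k$ to be powers of two. This changes our bounds by constant factors, with
$\log(N/k)$ now read as $\log(4N/k)$.

\paragraph{Expanders.}
We use the graphs of Margulis, Gabber and Galil, and Cheeger's inequality.

\begin{fact}[\cite{GG81}; see \cite{HLW06}, Section 8]\label{fact:gg}
For each power of four $B$ there are eight explicit affine permutations of
$[B]\cong\mathbb{Z}_{\sqrt B}^2$, closed under inversion, such that the average
$M_B$ of their permutation matrices has norm at most $5\sqrt2/8$ on vectors with
mean zero.
\end{fact}

\begin{fact}[see \cite{HLW06}, Section 4]\label{fact:cheeger}
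Given a graph on $V$ with nonnegative rational weights and weighted degrees at most
$1$, a deterministic polynomial-time algorithm either finds $U$ with
$0<|U|\le|V|/2$ and $\operatorname{cut}(U)\le|U|/100$, or correctly reports that
$\operatorname{cut}(Y)\ge10^{-5}|Y|\,|V\setminus Y|/|V|$ for all $Y\subseteq V$.
\end{fact}

Indeed, if $\lambda$ is the second eigenvalue of the Laplacian, a sweep cut has
$\operatorname{cut}(U)\le\sqrt{2\lambda}\,|U|$, while every cut has
$\operatorname{cut}(Y)\ge\lambda|Y|\,|V\setminus Y|/|V|$. The constants leave room
for an approximate eigenvector.

\paragraph{Codes.}
We need one code for unique decoding and, in Section~\ref{sec:small} only, one for
list recovery.

\begin{fact}[\cite{Jus72,Spi96}]\label{fact:code}
There are an integer $c_0$ and a constant $0<\delta_0<1$ such that, for every $a$,
some code $\{0,1\}^a\to\{0,1\}^{c_0a}$ can be encoded, and decoded from a fraction
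$\delta_0$ of errors, in deterministic polynomial time.
\end{fact}

\begin{lemma}[Parvaresh--Vardy \cite{PV05,GUV09}]\label{lem:pv}
Let $a,f,\Lambda$ be positive integers with $2^f\ge a$, and let
$\kappa=\lfloor(4\Lambda)^{1/6}\rfloor+1$. Messages of up to $af/(24\kappa)$ bits
can be encoded as $a$ symbols of $6f$ bits so that the following holds. Given a list
of at most $\Lambda$ symbols for each position, one can compute at most
$\kappa^6=O(\Lambda)$ messages, including every message whose codeword has at least
half of its symbols in their lists. Both algorithms are deterministic and take time
$(af\Lambda)^{O(1)}$.
\end{lemma}

\begin{proof}
We recall the argument of~\cite{GUV09} to confirm the parameters. Let
$\F=\F_{2^f}$, fix distinct $u_t\in\F$ for $t\in[a]$, and fix an irreducible
$E\in\F[X]$ of degree $d=\lceil a/(24\kappa)\rceil$. A message is a polynomial $P$
of degree less than $d$. Put $P_j=P^{\kappa^j}\bmod E$. Symbol $t$ is
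$(P_0(u_t),\ldots,P_5(u_t))$.

Since $a\kappa^6/4>a\Lambda$, some nonzero $F(X,Y_0,\ldots,Y_5)$, of degree less
than $\lceil a/4\rceil$ in $X$ and less than $\kappa$ in each $Y_j$, vanishes at
$(u_t,y)$ for all $y$ in list $t$. For a message with the stated agreement,
$F(X,P_0,\ldots,P_5)$ has degree less than $a/2$ and at least $a/2$ roots, so it is
zero. This identity survives dividing $F$ by the largest power of $E$ that divides
it. Then $P$ is a root of $F(X,Z,Z^\kappa,\ldots,Z^{\kappa^5})$, a nonzero
polynomial in $Z$ over $\F[X]/(E)$ of degree less than $\kappa^6$. In characteristic
two, finding $E$ and finding roots take deterministic polynomial
time~\cite{Sho90,GG13}.
\end{proof}

\paragraph{Parameter summary.}
We fix the absolute constants
\[\delta=\delta_0/(2\cdot10^6),\qquad \zeta=\delta\delta_0/512,\qquad
C=\lceil5/\zeta\rceil .\]
Subroutines have a sparsity $s$, which is a power of two, and an accuracy
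$0<\eta\le1$. We put
\[r=\log(4N/s).\]
We assume that $s/\eta$ is at most a small constant times $N$, so that every bucket
count $B$ below is at most $N$. Section~\ref{sec:toplevel} justifies this.

\paragraph{Heavy hitters.}
Given $\x$ and a set $S$ with $|S|\le s$, put
\[\theta=\eta\nrm{\x_{\bar S}}/s .\]
An index $i\in S$ is {\em heavy} if $|x_i|>\theta$. The decoder knows neither $S$
nor $\theta$.

\paragraph{Randomness.}
Each index $i$ receives a uniform string $\omega_i$ of some length $n$, and these
strings are $2s$-wise independent. We obtain them by evaluating
$\lceil n/\log N\rceil$ random polynomials of degree less than $2s$ over $\F_N$.
This takes $O(s(n+\log N))$ random bits. By fast multipoint
evaluation~\cite{GG13}, the strings of any $p$ indices can be computed in time
$\Ot((p+s)n)$. Every union bound over supports goes through the next lemma.

\begin{lemma}[Few exceptions]\label{lem:exc}
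For $|S|\le s$ and $j\notin S$, let $\mathcal{E}_{S,j}$ be an event determined by
$\omega_S=(\omega_i)_{i\in S}$ and $\omega_j$. Suppose that
$\sum_{j\notin S}\Pr(\mathcal{E}_{S,j}\mid\omega_S)\le N2^{-Cr}$ for all $S$ and
$\omega_S$. Then, except with probability $N^{-2}$, for every $S$ at most
$\zeta s$ of the events $\mathcal{E}_{S,j}$ occur.
\end{lemma}

\begin{proof}
Let $u=\lfloor\zeta s\rfloor+1\le s$. Given $\omega_S$, any $u$ of the events are
independent. So $u$ of them occur with probability at most
\[(N2^{-Cr})^u/u!\le(eN2^{-Cr}/u)^u\le(2^{(1-C)r}/\zeta)^u\le2^{-3ru/\zeta}
\le2^{-3rs}.\]
There are at most $(eN/s)^s\le2^{rs}$ sets $S$, and $2^{rs}\ge N$.
\end{proof}

\section{Main Result}
\label{sec:main}

\subsection{Weak System}
\label{sec:weak}

We separate the search for candidates from the estimation of their values.

\begin{definition}
An {\em $(s,\eta)$-Weak system} is a matrix and a decoder whose output $\xh$ is
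$s$-sparse and has the following property. For every $\x$ and every $S$ with
$|S|\le s$, there is a set $S'$ with $|S'|\le s/2$ and
$\nrm{(\x-\xh)_{\bar{S'}}}\le(1+3\eta)\nrm{\x_{\bar S}}$.

An {\em $(s,\eta)$-Finder} is a matrix and a decoder that outputs a set
$I\subseteq[N]$ such that, for every $\x$ and every $S$ with $|S|\le s$, at most
$s/8$ heavy indices lie outside $I$.
\end{definition}

Both rely on one property of hash functions.

\begin{definition}
Functions $h_t:[N]\to[B]$, $t\in[n]$, are {\em $(s,\gamma)$-spread} if every $S$
with $|S|\le s$ has at most $\zeta s$ exceptions. An {\em exception} for $S$ is an
index $j\notin S$ with $h_t(j)\in h_t(S)$ for more than $\gamma n$ values of $t$.
\end{definition}

Call $(i,t)\in S\times[n]$ {\em crowded} if $h_t(i)\in h_t(S\setminus\{i\})$. Call
it {\em dirty} if $\sum_{j\ne i:\,h_t(j)=h_t(i)}|x_j|>\theta$.

\begin{lemma}[Isolation]\label{lem:iso}
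Let the functions be $(s,\gamma)$-spread with $\gamma\le\zeta$, and let $|S|\le s$.
\begin{enumerate}
\item At most $6\zeta sn$ pairs are crowded.
\item If $\gamma=\zeta\eta$, then for every $\x$ at most $8\zeta sn$ pairs are dirty.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S^*$ contain those $i\in S$ that are crowded for more than $2\gamma n$ values of
$t$, and let $S_1$ be a uniformly random subset of $S$. Fix $i\in S^*$. The set
$S_1\setminus\{i\}$ and its complement in $S\setminus\{i\}$ have the same
distribution, and at least one of them collides with $i$ for more than $\gamma n$
values of $t$. Independently, $i\notin S_1$ with probability $1/2$. So $i$ is an
exception for $S_1$ with probability at least $1/4$, and $|S^*|\le4\zeta s$. The
number of crowded pairs is at most $4\zeta sn+2\gamma sn$.

For each $t$, an index $j\notin S$ shares its bucket with at most one uncrowded
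$i$. So at most $\zeta sn$ uncrowded pairs share their bucket with an exception. The
noise in the other uncrowded pairs totals at most
$\gamma n\nrm{\x_{\bar S}}=\zeta sn\theta$, so at most $\zeta sn$ of them are dirty.
\end{proof}

\paragraph{Hashing by walks.}
Let $B$ be a power of four. A {\em step} is a $30$-bit string. It names a product of
ten of the permutations in Fact~\ref{fact:gg}, so it can be applied or undone in time
$\Ot(1)$. A {\em walk of length $w$} for index $i$ starts at $i\bmod B$ and takes
$3Cw$ random steps, the {\em lead-in}, to a vertex $v_0$. It then takes $w-1$ more
random steps through $v_1,\ldots,v_{w-1}$. Give each index $n/w$ independent walks,
with all steps read from $\omega_i$. Listing the vertices $v_0,\ldots,v_{w-1}$ of each
walk in turn defines $h_t(i)$ for $t\in[n]$.

The fixed starting point matters when $s$ is close to $N$. It lets the decoder learn
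$\log B$ bits of $i$ from the location of the walk.

\begin{lemma}[Walks]\label{lem:walk}
Suppose $0<\gamma\le\zeta$, $10s/\gamma\le B\le N$, $w\ge\min\{r,\log B\}$, and $n$ is
a multiple of $w$ with $4Cr/\gamma\le n\le8Cr/\gamma$. Then the functions $h_t$ are
$(s,\gamma)$-spread, except with probability $N^{-2}$.
\end{lemma}

\begin{proof}
Fix $S$ and $\omega_S$. Each set $h_t(S)$ has density at most $\mu=s/B\le\gamma/10$.
Consider one walk of an index $j\notin S$, number its positions $0,\ldots,w-1$, and let
$Y$ count the positions $t$ at which it lies in $h_t(S)$. Inner products and norms
refer to the uniform probability measure on $[B]$.

Let $A=M_B^5$, so that a random step has transition matrix $A^2$. For $z$ with mean
zero, $\|Az\|^2\le(25/32)^5\|z\|^2\le\|z\|^2/3$. Let $\Pi_t$ be the coordinate
projection onto $h_t(S)$, and let $T_t=A(\mathrm{Id}+\Pi_t)A$, which is positive
semidefinite. For a unit vector $u=a\mathbf{1}+z$ with $z$ of mean zero,
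\[\langle u,T_tu\rangle=\|Au\|^2+\|\Pi_tAu\|^2
\le a^2+\tfrac13\|z\|^2+2\mu a^2+\tfrac23\|z\|^2\le1+2\mu .\]
Hence $\psi(v)=\E[2^Y\mid v_0=v]$ has mean
$\bar\psi=\langle\mathbf{1},T_0\cdots T_{w-1}\mathbf{1}\rangle\le(1+2\mu)^w$.

Now include the lead-in, of length $J=3Cw$. From the start $v$ we have
$\E\,2^Y=(A^{2J}\psi)(v)$, and $\|A^{2J}\psi-\bar\psi\mathbf{1}\|\le3^{-J}2^w$. Call
$v$ abnormal for this walk if $(A^{2J}\psi)(v)>\bar\psi+\mu$. Since
$1/\mu\le\min\{B,2^r\}\le2^w$, Chebyshev's inequality bounds the fraction of abnormal
starts by $9^{-J}16^w\le2^{-J}$. If $w\ge\log B$, there are none. Otherwise $w\ge r$.
There are at most $n\le8Cr2^r\le2^{Cr}$ walks, so the fraction of starts that are
abnormal for some walk is at most $2^{-2Cr}$. As $B$ divides $N$, at most $N2^{-2Cr}$
indices have such a start.

For any other $j\notin S$, let $Y_j$ be the total count over its $n/w$ independent
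walks. Then
\[\E\,2^{Y_j}\le\big((1+2\mu)^w+\mu\big)^{n/w}\le e^{3\mu n}\le2^{\gamma n/2},\]
so $\Pr(Y_j>\gamma n)\le2^{-\gamma n/2}\le2^{-2Cr}$. The probabilities of being an
exception therefore sum to at most $2N2^{-2Cr}\le N2^{-Cr}$. Apply
Lemma~\ref{lem:exc}.
\end{proof}

The passage from candidates to a Weak system uses medians and the displacement argument
of~\cite{PS12}.

\begin{lemma}[Weak]\label{lem:weak}
Except with probability $N^{-2}$, an $(s,\eta)$-Finder extends to an $(s,\eta)$-Weak
system with $O(\eta^{-2}sr)$ further rows and $\Ot((|I|+s)/\eta)$ further time.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:walk}, with a single walk, gives $n=O(r/\eta)$ functions into
$O(s/\eta)$ buckets that are $(2s,\zeta\eta)$-spread. Measure the sum of each bucket.
Let $x_i'$ be the median of the $n$ sums that contain $x_i$. The decoder computes
$x_i'$ for $i\in I$. It lets $T$ be the $s$ members of $I$ with largest $|x_i'|$, or
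all of $I$ if $|I|<s$, and returns these estimates on $T$.

At most $s/8$ indices of $[N]$ have $|x_i'-x_i|>\theta$. Otherwise, add
$\lfloor s/8\rfloor+1$ of them to $S$ and apply Lemma~\ref{lem:iso} with sparsity $2s$.
The threshold does not increase, and each of these indices is dirty for at least $n/2$
values of $t$. That gives more than $sn/16>16\zeta sn$ dirty pairs, a contradiction.

Let $F$ consist of these badly estimated indices and the heavy indices outside $I$, so
$|F|\le s/4$. Let $U=(S\cap I)\setminus T$. If $U$ is not empty then $|T|=s\ge|S|$, so
there is an injection $\phi:U\to T\setminus S$. Put $S'=F\cup\phi^{-1}(F)$, which has
size at most $s/2$. For $i\notin S'$, the error $|x_i-\widehat x_i|$ is
\begin{itemize}
\item at most $\theta$, if $i\in T$ or $i\in S\setminus I$;
\item $|x_i|\le|x'_i|+\theta\le|x'_{\phi(i)}|+\theta\le|x_{\phi(i)}|+2\theta$, if
$i\in U$;
\item $|x_i|$, if $i\notin S\cup T$.
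\end{itemize}
The terms $|x_{\phi(i)}|$ of the second case and $|x_i|$ of the third are distinct terms
of $\nrm{\x_{\bar S}}$. So the total is at most
$\nrm{\x_{\bar S}}+3s\theta=(1+3\eta)\nrm{\x_{\bar S}}$.
\end{proof}

\subsection{Near-Linear Time}
\label{sec:fast}

We now build the Finder for Theorem~\ref{thm:main}. Let $\gamma=\zeta\eta$, let $B$ be
the least power of four that is at least $10s/\gamma$, and put
\[X=\min\{B,2^r\}.\]
Let $w$ be the least power of two that is at least $\log X$. In the {\em dense case},
$2^r\le B$, put $D=1$. In the {\em sparse case}, $B<2^r$, let $D$ be the least power of
four with $Dw\ge\log N$; here $\log N\le r+\log s\le2r$. In both cases
$r/2\le Dw\le8r$. Let $n$ be the least multiple of $Dw$ that is at least $4Cr/\gamma$,
and hash by walks of length $w$. Lemma~\ref{lem:walk} applies. Arrange the walks in
$n/(Dw)=O(1/\eta)$ {\em groups} of $D$.

\paragraph{Names and notes.}
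The {\em name} of a walk consists of $v_0$ and the following $w-1$ steps. Each walk of
index $i$ also has a {\em note}.
\begin{itemize}
\item In the dense case, the note consists of $\lfloor i/B\rfloor$ and the lead-in. The
name and note determine $i$, since undoing the lead-in from $v_0$ gives $i\bmod B$.
\item In the sparse case, number the walks of a group by $[D]$ and let $H=M_D^{25}$. Pad
$i$ to $Dw$ bits, encode it by Fact~\ref{fact:code}, and cut the codeword into $D$ equal
pieces. The note of walk $p$ consists of piece $p$ and the names of $i$'s walks $p'$ in
that group with $H_{pp'}>0$.
\end{itemize}
A note has at most $c_1w$ bits, for an absolute integer $c_1\ge60$. In the dense case
this is because $\log(N/B)\le r\le w$. In the sparse case it is because $H$ has bounded
degree and $\log B\le w$.

\paragraph{Measurements.}
Let $L=\lceil\log(60\ell)\rceil$ and $b=\max\{1,w/2^L\}$. Since $w<2\log X$, we have
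$2^{30b}=O(X^{1/\ell})$. For each walk of each index, give a {\em message} to every
dyadic interval $Q\subseteq[w]$ of length at least $b$. The message of $[w]$ is the note.
The message of any other $Q$ lists the $2|Q|-1$ steps between consecutive positions of
the parent interval of $Q$. Pad the message to $c_1|Q|$ bits, encode it by
Fact~\ref{fact:code}, and deal $c_0c_1$ bits to each position of $Q$.

Each $t\in[n]$ now has at most $c_0c_1(L+1)$ {\em slots}, and each index has a bit in each
slot. For every $t$, slot, bucket $v$ and bit value $e$, measure the sum of those $x_j$
with $h_t(j)=v$ whose bit in that slot is $e$. The number of rows is
$O(LnB)=O(\eta^{-2}sr\log\ell)$.

\paragraph{Decoding one walk.}
Suppose we are given a vertex for each position of $Q$. To {\em read} $Q$, compare the two
measurements at the given vertex in each slot belonging to $Q$, take the bit value whose
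measurement is larger in magnitude, and decode the resulting word. Ties and decoding
failures are resolved in a fixed, arbitrary way.

\begin{algorithm}
\caption{Climbing, for one of the $n/w$ walk numbers.}
\label{algo:climb}
\begin{algorithmic}
\FOR{each dyadic $Q$ of length $b$, each first vertex in $[B]$, and each sequence of
  $b-1$ steps}
  \STATE{Compute the vertices at the positions of $Q$}
  \WHILE{$Q\ne[w]$}
    \STATE{Read $Q$, obtaining steps for the parent of $Q$}
    \STATE{From the first vertex of $Q$, apply and undo these steps to get all vertices
      of the parent}
    \STATE{Replace $Q$ by its parent}
  \ENDWHILE
  \STATE{Output the resulting name}
\ENDFOR
\end{algorithmic}
\end{algorithm}

Call a walk of a heavy index $i$ {\em good} if $(i,t)$ is dirty for at most a fraction
$\delta_0$ of its positions $t$.

\begin{lemma}[Climbing]\label{lem:climb}
Algorithm~\ref{algo:climb} runs in time $\Ot(BX^{1/\ell})$. If the corresponding walk of a
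heavy index is good, then its name is among the outputs, and reading $[w]$ along that name
returns its note.
\end{lemma}

\begin{proof}
There are at most $wB2^{30b}$ starting choices, and each takes time $\Ot(1)$.

Let $i$ be heavy and $(i,t)$ not dirty. In any slot, the two measurements at $h_t(i)$ are
$x_i+z$, for $i$'s bit, and $z'$, where $|z|+|z'|\le\theta<|x_i|$. So the bit is read
correctly. Hence, if at most $\delta_0|Q|$ positions of $Q$ are dirty, reading $Q$ at $i$'s
vertices returns $i$'s message.

For a good walk this condition holds for $[w]$. Whenever it holds for an interval, it holds
for one of the two halves. So it holds along a chain of intervals that descends to length
$b$. The algorithm tries the last interval of this chain with $i$'s true vertex and steps.
By induction up the chain, that trial finds $i$'s true vertices and steps on every interval
of the chain.
\end{proof}

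\paragraph{Joining the walks of a group.}
In the sparse case we must still pass from one name to the index. Fix a group. For a walk
number $p\in[D]$ and any name $\nu$, let $\operatorname{note}(p,\nu)$ be the result of
reading $[w]$ along $\nu$. The next lemma adapts the clustering method of~\cite{LNNT16}. Our
proof is short because the graph has polylogarithmic size and the clusters may overlap.

\begin{lemma}[Linking]\label{lem:link}
There is an algorithm that maps a pair $(p,\nu)$ to a list of indices in time $\Ot(1)$, with
the following property. Suppose that a heavy index $i$ has names $(\nu_p)_{p\in[D]}$ in the
group and that all but at most $\delta D$ of these walks are good. Then, for some good walk
$p$, the list of $(p,\nu_p)$ contains $i$.
\end{lemma}

\begin{proof}
Form a graph $G$ on all pairs. Join $(p,\nu)$ and $(p',\nu')$ with weight $H_{pp'}$ when
$\operatorname{note}(p,\nu)$ gives $\nu'$ as the name of walk $p'$ and
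$\operatorname{note}(p',\nu')$ gives $\nu$ as the name of walk $p$. Every vertex has weighted
degree at most $1$, and has $O(1)$ neighbors, which can be found in time $\Ot(1)$.

Write $H(U,U')$ for the sum of $H_{pp'}$ over $U\times U'$. Since $(5\sqrt2/8)^{25}<1/20$,
the expander mixing lemma gives
\begin{equation}\label{eq:mix}
\big|H(U,U')-|U||U'|/D\big|\le\sqrt{|U||U'|}/20 .
\end{equation}

{\em A core.} We prune as in~\cite{Upf92}. Let $Z$ start as the set of walks that are not
good. While some $p\notin Z$ has $H(p,Z)>1/10$, add it to $Z$. If a nonempty $Z$ ever doubled
in size, at that moment we would have $H(Z,Z)>|Z|/10$ and $|Z|\le2\delta D$, contrary
to~\eqref{eq:mix}. So the final $Z$ has size at most $2\delta D$. Its complement $K$ has size
at least $0.9D$, and $H(p,K)\ge0.9$ for $p\in K$. Identify $K$ with the set of pairs
$(p,\nu_p)$, $p\in K$. By Lemma~\ref{lem:climb} their notes are correct. Thus $G$ agrees with
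$H$ on $K$, and the edges of $G$ leaving $K$ weigh at most $H(K,Z)\le2\delta D$.

If $U\subseteq K$ and $|U|\le D/2$, then~\eqref{eq:mix} gives
$H(U,K\setminus U)\ge(0.9-0.55)|U|\ge|U|/3$. So $U$ has at least $|U|/3$ further neighbors in
$K$, and $K$ has diameter at most $\rho=2\lceil\log_{4/3}D\rceil$.

{\em The algorithm.} Let $V_0$ be the ball of radius $\rho$ in $G$ around the input. It has
$D^{O(1)}=\Ot(1)$ vertices. Starting with $V=V_0$, apply Fact~\ref{fact:cheeger} to the graph
induced on $V$. If it returns a set $U$, recurse on the closures of $U$ and of $V\setminus U$.
The {\em closure} of $Y\subseteq V$ is formed in two phases. First add, all at once, the
vertices of $V$ with weight at least $1/10$ into $Y$. Then, while some other vertex of $V$ has
weight at least $2/3$ into the current set, add it.

If no set is returned, $V$ is a leaf. For each $p\in[D]$, take the piece in the note of some
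pair $(p,\cdot)\in V$, or zeros if there is none. Decode the concatenation and put the result on
the list.

{\em Runtime.} Let $c=\operatorname{cut}(U)\le|U|/100$. On either side, the first phase adds at
most $10c$ vertices and leaves a cut of weight at most $11c$. Each later addition lowers the cut
by at least $1/3$. So a closure adds at most $43c\le|U|/2$ vertices. With
$\alpha=|U|/|V|\le1/2$, the two children have sizes at most $(3\alpha/2)|V|$ and
$(1-\alpha/2)|V|$, both less than $|V|$. Also $(3\alpha/2)^3+(1-\alpha/2)^3\le1$ on $[0,1/2]$,
by convexity. The recursion therefore has depth at most $|V_0|$, with at most $|V_0|^3$ sets at
each depth.

{\em Correctness.} Take the input in $K$, so that $K\subseteq V_0$. We claim that if
$K\subseteq V$ and $V$ is split, then one child contains $K$. One side $Y$ has
$|Y\cap K|\ge0.4D$. Let $W$ be the part of $K$ still missing after the first phase.
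By~\eqref{eq:mix},
\[0.1|W|\ge H(W,Y\cap K)\ge0.4|W|-\sqrt{|W|D}/20,\]
so $|W|\le D/36$. By~\eqref{eq:mix} again, each nonempty $W'\subseteq W$ has a vertex with weight
at most $1/36+1/20<0.1$ into $W'$, and hence at least $0.8$ into $K\setminus W'$. So the second
phase cannot stop until all of $K$ has been added.

Some leaf $V$ therefore contains $K$. For this leaf,
$10^{-5}|K|\,|V\setminus K|/|V|\le2\delta D$. This gives $|V\setminus K|\le\delta_0|V|/4$, and so
$|V\setminus K|\le\delta_0D/3$. Piece $p$ can be wrong only if $p\in Z$ or some pair $(p,\cdot)$
lies in $V\setminus K$. At most $\delta_0D$ pieces are wrong, and the word decodes to $i$.
\end{proof}

\begin{lemma}[Fast Finder]\label{lem:finder}
Except with probability $N^{-2}$, the matrix above is that of an $(s,\eta)$-Finder with
$O(\eta^{-2}sr\log\ell)$ rows, runtime $\Ot(\eta^{-2}sX^{1/\ell})$, and
$|I|=\Ot(\eta^{-1}sX^{1/\ell})$.
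\end{lemma}

\begin{proof}
Run Algorithm~\ref{algo:climb} for every walk number. In the dense case, turn each name into an
index by reading its note. In the sparse case, apply Lemma~\ref{lem:link} to each name. Each group
reports $\Ot(BX^{1/\ell})$ indices in time $\Ot(BX^{1/\ell})$. Let $I$ consist of the indices
reported by at least half of the groups. Then $|I|$ is at most twice the largest report. As
$B=O(s/\eta)$ and there are $O(1/\eta)$ groups, the costs are as stated.

Suppose the hash functions are spread, and fix $\x$ and $S$. By Lemma~\ref{lem:iso}, at most
$16\zeta s/(\delta\delta_0)\le s/8$ members of $S$ are dirty for more than $\delta\delta_0n/2$
values of $t$. Let $i$ be any other heavy index. At most a fraction $\delta/2$ of its walks fail to
be good. So, in at least half of the groups, all but at most $\delta D$ of its walks are good; when
$D=1$, the single walk is good. By Lemmas~\ref{lem:climb} and~\ref{lem:link}, each such group
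reports $i$.
\end{proof}

\subsection{No Overhead for Small $\epsilon$}
\label{sec:small}

In this subsection $\eta\le(\log\log N)^{-3}$. Let $q$ be the least power of two that is at least
$c_2/\eta$, where $c_2\ge134/\zeta$ is a large absolute constant. We use one walk on only $O(s)$
buckets, whose job is to separate the members of $S$. Each bucket is divided into $q$ cells, which
dilute the noise. A heavy hitter need not occupy the largest cell of its bucket, but it usually
occupies one of the $q/64$ largest.

Cells are chosen by a small random code. Put $R=12\log q$ and $\Sigma=\{0,1\}^{6\log q}$. Write
$\operatorname{agr}$ for the number of positions in which two words agree.

\begin{lemma}[Inner code]\label{lem:inner}
For large $q$, a random function $\Gamma:\Sigma\times\Sigma\to[q]^R$ has both of the following
properties, except with probability $2^{-q}$.
\begin{enumerate}
\item For all sets $T_u\subseteq[q]$, $u\in[R]$, of size $q/64$, fewer than $2q$ pairs
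$(\sigma,\tau)$ have $\Gamma(\sigma,\tau)_u\in T_u$ for at least half of the $u$.
\item For all $\sigma\in\Sigma$ and $z\in[q]^R$, and uniform $\tau\in\Sigma$, we have
$\E_\tau\,2^{\operatorname{agr}(\Gamma(\sigma,\tau),z)/12}\le2^{R/(6q)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed sets, each of the $2^R$ pairs qualifies independently with probability at most
$2^R64^{-R/2}=4^{-R}$. So $2q$ pairs qualify with probability at most $2^{-2qR}$. There are at most
$2^{qR}$ choices of sets.

For fixed $\sigma$ and $z$, the expectation over $\tau$ is an average of $q^6$ independent variables
in $[1,q]$. Each has mean $(1+(2^{1/12}-1)/q)^R\le e^{0.06R/q}$. By Hoeffding's inequality, the
average exceeds its mean by $1/q$ with probability at most $e^{-2q^2}$. There are $q^{6+R}$ choices
of $(\sigma,z)$, and $e^{0.06R/q}+1/q\le e^{(0.06R+1)/q}\le2^{R/(6q)}$ for $R\ge19$.
\end{proof}

\paragraph{Measurements.}
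Use Lemma~\ref{lem:walk} with $\gamma=\zeta$, with $B$ the least power of four that is at least
$10s/\zeta$, and with a single walk whose length $w$ is a power of two in $[4Cr/\zeta,8Cr/\zeta]$.
Then $\log w=O(\log\log N)=O(q^{1/3})$. Let $g\ge2$ be the largest power of two not exceeding
$q^{1/6}$. Partition $[w]$ into aligned intervals of lengths $1,g,g^2,\ldots$, stopping with a last
level of length $w$. There are $L\le2+\log w/\log g$ levels. As in the dense case above, the message
of $[w]$ consists of $\lfloor i/B\rfloor$ and the lead-in, and the message of any other interval
lists the steps of its parent. The message of $Q$ has $O(g|Q|)$ bits.

Let $\Lambda_1=O(q)$ be the bound on the output of Lemma~\ref{lem:pv} for $\Lambda=2q$. Each index
is encoded in three layers. The hidden constants here do not depend on $c_2$.
\begin{enumerate}
\item Encode the message of $Q$ by Lemma~\ref{lem:pv} with $a=|Q|$ and $\Lambda=\Lambda_1$, giving one
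symbol to each position of $Q$. Since $\kappa=O(q^{1/6})$, some $f=O(\log w+g\kappa)=O(q^{1/3})$
suffices. The $L$ symbols at a position form its {\em payload}, of $O(q^{2/3})$ bits.
\item Encode each payload by Lemma~\ref{lem:pv} with $a=a_1=\lceil q/\log q\rceil$, $f=\log q$ and
$\Lambda=2q$. This code holds $\Omega(q^{5/6})$ bits, which is enough once $c_2$ is large. The result
is $a_1$ symbols of $\Sigma$.
\item Give each such symbol $\sigma$ its own uniform {\em tag} $\tau$, and replace it by the
{\em block} $\Gamma(\sigma,\tau)$. The tag strings of different indices are $2s$-wise independent, and
are independent of the walks and of $\Gamma$.
\end{enumerate}
Each position thus has $a_1R$ {\em tests}, and each index has a letter of $[q]$ in each test. The total
number of tests is $n'=wa_1R$, which lies between $12qw$ and $24qw$. For each test, at position $t$
say, each bucket $v$ and each letter, measure the sum of those $x_j$ that have $h_t(j)=v$ and that
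letter. These indices form a {\em cell}. There are $n'Bq=O(\eta^{-2}sr)$ rows.

\begin{lemma}[Finder for small $\eta$]\label{lem:smallfinder}
Except with probability $2N^{-2}+2^{-q}$, this matrix is that of an $(s,\eta)$-Finder whose runtime and
output size are $s(\eta^{-1}\log N)^{O(1)}$.
\end{lemma}

\begin{proof}
Fix walks that are $(s,\zeta)$-spread and a code $\Gamma$ as in Lemma~\ref{lem:inner}. This fixes all
symbols, and only the tags remain random.

{\em Noise.} For $|S|\le s$ and $j\notin S$, let $Y_j$ count the tests in which $j$ shares a cell with
a member of $S$ that is uncrowded at that position. Condition on the tags of $S$. In each of its $wa_1$
blocks, $j$ is compared with at most one fixed word, and the tags of these blocks are independent. So
$\E\,2^{Y_j/12}\le2^{n'/(6q)}$, and
\[\Pr(Y_j>3n'/q)\le2^{-n'/(12q)}\le2^{-w}\le2^{-Cr}.\]
By Lemma~\ref{lem:exc}, we may assume that, for every $S$, at most $\zeta s$ indices $j\notin S$ have
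$Y_j>3n'/q$. The rest of the proof is deterministic.

Fix $\x$ and $S$. A test is {\em quiet} for $i\in S$ if three conditions hold: $i$ is uncrowded at its
position; the other entries in $i$'s cell have total magnitude at most $\theta/2$; and the other entries
in $i$'s bucket have total magnitude at most $q\theta/128$. We count the pairs of a member of $S$ and a
test that is not quiet for it.
\begin{itemize}
\item At most $6\zeta sn'$ pairs are crowded, by Lemma~\ref{lem:iso}.
\item At most $\zeta sn'$ uncrowded pairs share their cell with some $j$ that has $Y_j>3n'/q$.
\item The cell noise in the remaining pairs totals at most
$(3n'/q)\nrm{\x_{\bar S}}=3sn'\theta/(q\eta)$. So at most $6sn'/(q\eta)$ of them violate the second
condition.
\item In each test the bucket noise of the uncrowded pairs totals at most $s\theta/\eta$. So at most
$128sn'/(q\eta)$ uncrowded pairs violate the third condition.
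\end{itemize}
The total is at most $8\zeta sn'$. Hence all but $s/8$ members of $S$ have at most
$64\zeta n'\le n'/8$ tests that are not quiet. Let $i$ be a heavy index of this kind.

Call a block {\em legible} if at least half of its tests are quiet for $i$, and call a position legible
if at least half of its blocks are. By Markov's inequality, at least $3/4$ of the blocks and at least
half of the positions are legible.

{\em Reading a position.} Given a position $t$ and a bucket $v$, the decoder takes in each test the
letters of the $q/64$ cells of $v$ whose measurements are largest in magnitude. For each block it tries
all $q^{12}$ pairs $(\sigma,\tau)$, and lists $\sigma$ if at least half of the letters of
$\Gamma(\sigma,\tau)$ were taken. Each list has fewer than $2q$ symbols. Decoding the second layer then
gives at most $\Lambda_1$ payloads.

Suppose $v=h_t(i)$. In a quiet test, the measurement of $i$'s cell exceeds $\theta/2$ in magnitude, and
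fewer than $q/64$ other cells of $v$ do so. Thus $i$'s letter is taken. It follows that each legible
block lists $i$'s symbol, and that each legible position yields $i$'s payload.

{\em Climbing.} Given vertices for an interval $Q$, read its positions, extract from each payload the
symbol for the level of $Q$, and decode the first layer. This gives $O(q)$ messages. They include $i$'s
message if the vertices are $i$'s and at least half of the positions of $Q$ are legible. Start from every
position and every vertex, and climb as in Algorithm~\ref{algo:climb}, branching over all messages. At
$[w]$, each message and the vertex $v_0$ determine an index, which we put in $I$.

If at least half of an interval is legible, the same is true of one of its children. So there is a chain
of such intervals from $[w]$ down to a single position. One branch follows $i$ up this chain, and
$i\in I$.

{\em Costs.} There are at most $wB\cdot O(q)^L$ branches. Since $O(q)\le g^{O(1)}$ and $g^L\le g^2w$,
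this is $s(qw)^{O(1)}$. Each branch takes time $(q\log N)^{O(1)}$.
\end{proof}

\subsection{Toplevel System}
\label{sec:toplevel}

We finish with the iteration of~\cite{GLPS10,PS12}. We let the accuracy shrink polynomially in the stage
number, rather than geometrically. All columns then stay sparse, so subtracting earlier output is cheap.
For $0\le j\le\log k$, put
\[s_j=k/2^j,\qquad\eta_j=\frac{\epsilon}{12(j+1)^2}.\]
Let $\Phi_j$ be the matrix of an $(s_j,\eta_j)$-Weak system, and let $\Phi$ be the stack of the $\Phi_j$.

\begin{algorithm}
\caption{Toplevel system.}
\label{algo:top}
\begin{algorithmic}
\STATE{$\xh\leftarrow0$}
\FOR{$j=0$ to $\log k$}
  \STATE{Run the $j$'th Weak decoder on $\Phi_j\x-\Phi_j\xh$, and add its output to $\xh$}
\ENDFOR
\RETURN $\xh$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:small}]
If $k/\epsilon$ exceeds a small constant times $N$, measure every coordinate and return $\x_k$. Otherwise
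$s_j/\eta_j\le27k/\epsilon$ meets the standing assumption of Section~\ref{sec:defs}. Build each Weak system
by Lemma~\ref{lem:weak}, using the Finder of Lemma~\ref{lem:finder} for Theorem~\ref{thm:main} and that of
Lemma~\ref{lem:smallfinder} for Theorem~\ref{thm:small}. Stage $j$ fails with probability at most
$3N^{-2}+2^{-c_2(j+1)^2}$. These sum to less than $1/10$. Assume that no stage fails.

{\em Correctness.} A Weak system works for all signals, including residuals that depend on $\Phi$. By
induction, before stage $j$ there is a set $S_j$ with $|S_j|\le k/2^j$ and
\[\nrm{(\x-\xh)_{\bar S_j}}\le\nrm{\x-\x_k}\prod_{j'<j}(1+3\eta_{j'}).\]
For $j=0$, take the support of $\x_k$. After the last stage the set has size at most $1/2$, so it is empty.
The product is at most $e^{\pi^2\epsilon/24}\le1+\epsilon$, which proves~\eqref{eq:goal}. The output has at
most $\sum_js_j<2k$ nonzero entries.

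{\em Measurements.} We have
\[\sum_j\eta_j^{-2}s_j\log(4N/s_j)
=O\Big(\epsilon^{-2}k\sum_j(j+1)^42^{-j}\big(j+\log(4N/k)\big)\Big)
=O\big(\epsilon^{-2}k\log(4N/k)\big).\]
This bounds the number of rows in Theorem~\ref{thm:small}. In Theorem~\ref{thm:main} it is multiplied by
$O(\log\ell)$.

{\em Time and space.} Note that $1/\eta_j=\Ot(1/\epsilon)$. In Theorem~\ref{thm:main}, the value of $X$ at
stage $j$ is $X_j=O(2^j\min\{k/\epsilon,N/k\})$. So
$s_jX_j^{1/\ell}=O(k\min\{k/\epsilon,N/k\}^{1/\ell})$, and each Weak decoder runs within the stated bound.
A walk has at most $1+\log w$ levels whatever $\ell$ is. Hence $\Phi_j$ has $\Ot(1/\epsilon)$ ones per
column, and $\Phi_j\xh$ can be computed from the random polynomials in time $\Ot(k/\epsilon)$. Those
polynomials occupy $\Ot(s_j/\epsilon)$ bits.

In Theorem~\ref{thm:small}, the decoder, the product $\Phi_j\xh$, and the storage of the polynomials and of
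$\Gamma$ each cost $k(\epsilon^{-1}\log N)^{O(1)}$ per stage. In both theorems there are $1+\log k$ stages.
\end{proof}

\section{Open Problems}
\label{sec:open}

\paragraph{The last $\log\log k$.}
For constant $\epsilon$, can $O(k\log(N/k))$ measurements be decoded in time $k\log^{O(1)}N$?
Theorem~\ref{thm:main} does this when $k$ or $N/k$ is polylogarithmic in $N$. It also gives time
$k^{1+o(1)}\log^{O(1)}N$ with any overhead that tends to infinity. Our construction pays separately for each
length of burst, although one signal cannot spend all of its noise at every length.

\paragraph{Mixed norms.}
We treat only the $\ell_1$ guarantee. It would be interesting to obtain the same tradeoff for
$\|\xh-\x\|_2\le O(k^{-1/2})\nrm{\x-\x_k}$.

\paragraph{Smaller overhead.}
Our constants and powers of $\log N$ are far too large for practice. The largest come from the linking step,
which the dense case avoids, and from list recovery. A simple version with runtime $O(k\log^2N)$ would be
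valuable.

\end{document}
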